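\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Hh}{\overline{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{clm}{Step}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the existence of classical solutions\\ for stationary extended mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gomes, Patrizi and Voskanyan on smooth solutions of stationary mean field games whose Hamiltonian depends on the velocity field of the players. The uniform bounds come from the linear Harnack inequality, applied once to the density and once to a directional derivative of the value function. Existence then follows from the Leray--Schauder theorem. The argument treats both cases of the original theorem together and needs no hypothesis on the linearized system. It covers the coupling $\ln m$ in every dimension $d$, and the coupling $m^\gamma$ whenever $\gamma(d-4)<2$.
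\end{abstract}

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{LL07} and by Huang, Malham\'e and Caines \cite{HMC}, describe equilibria in large populations of small rational agents. In an extended mean field game each agent reacts both to the distribution of the others and to their velocities. On the torus $\Tt^d=\Rr^d/\mathbb{Z}^d$ the stationary problem is
\begin{equation}\label{main}
\begin{cases}
\Delta u+H(x,Du,m,V)=\Hh\\
\Delta m-\div(Vm)=0\\
V=D_pH(x,Du,m,V).
\end{cases}
\end{equation}
One looks for a function $u$, a positive probability density $m$, a vector field $V$ and a number $\Hh$. The Hamiltonian grows quadratically in $p$, contains a local term $-g(m(x))$, and may also depend nonlocally on $m$ and $V$. A typical choice is $\frac12|p|^2-\varepsilon p\cdot\int Vm\,dy-g(m(x))$ with $\varepsilon$ small.

Gomes, Patrizi and Voskanyan \cite[Theorem 7.1]{GPV} proved that \eqref{main} has a smooth solution in two cases. In case A the $x$-derivative of $H+g(m)$ is subquadratic in $p$, and either $g(m)=\ln m$, or $g(m)=m^\gamma$ with $\gamma(d-4)<1$. In case B the Hamiltonian has a special form, $g(m)=\ln m$ and $d\le3$. Their proof combines a series of integrability estimates for $m$, $\ln m$ and $1/m$, the adjoint method of Evans \cite{E}, and a continuation argument which requires inverting the linearized system.

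Our main result, Theorem \ref{maint}, contains both cases. After two standard integral estimates, its proof reduces to the inequalities
\begin{equation}\label{two}
\|g(m)\|_\infty\le C(1+\|V\|_\infty)^\theta\quad\text{with }\theta<2,
\qquad\quad
\|V\|_\infty^2\le C(1+\|g(m)\|_\infty).
\end{equation}
Each follows in a few lines from Harnack's inequality, on a ball whose radius is the inverse of the size of the drift. For the first, $m$ is comparable to its maximum on such a ball. For the second, $Du$ is almost constant on such a ball around a maximum point of $|Du|$, so the average of $\Delta u$ there cannot balance the quadratic term. The proof also removes the subquadratic condition in case A, the restriction $d\le 3$ in case B, and all the hypotheses on the linearization. It allows $\gamma(d-4)<2$.

We know of no other proof of the full theorem of \cite{GPV}, but there are several later approaches when $H$ does not depend on $V$. Cirant \cite{C15} and Pimentel and Voskanyan \cite{PV} use the integral Bernstein method of Lions \cite{L85}; \cite{PV} already plays a bound for $g(m)$ against a bound for $Du$. Closest to our argument is that of Cirant \cite{C16}, who reaches $\gamma(d-2)<2$ by a blow-up at the maximum of $m$ together with Bernstein estimates. The scaling behind \eqref{two} is the one he uses. The range $\gamma(d-4)<2$ for such Hamiltonians is due to Goffi and Pediconi \cite{GP}, and rests on nonlinear maximal regularity \cite{CG}. See \cite{G26} for a survey and a short treatment of $d=2$, and \cite{K26} for the critical exponent with superquadratic Hamiltonians. For time-dependent games with interaction through the controls, the Leray--Schauder theorem is used in \cite{BHP,Ko}.

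All these stationary proofs rely on a nonlinear regularity theorem for the Hamilton--Jacobi equation. Our main simplification is to replace it by the half-page argument of Proposition \ref{grad}. The results we quote are all in \cite{GT}: the Sobolev embeddings, the estimates for Poisson's equation, the Harnack inequality and strong maximum principle for the Laplacian with bounded lower order terms, and the Leray--Schauder theorem.

Section \ref{asec} lists the assumptions and compares them with those of \cite{GPV}. Section \ref{elem} contains the integral estimates, and Section \ref{harn} the proof of \eqref{two}. Existence is proved in Section \ref{exist}, and Section \ref{exmpl} gives an example.

\section{Assumptions}\label{asec}

Integrals are over $\Tt^d$ with respect to Lebesgue measure unless stated otherwise, and $\|\cdot\|_q$ is the norm of $L^q(\Tt^d)$. We only evaluate $H$ at continuous positive probability densities $m$ and continuous vector fields $V$. Set
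\[
h(x,p,m,V)=H(x,p,m,V)+g(m(x)),\qquad E=\int|V|^2m .
\]
We assume that there are constants $a_1,a_2,a_3,\kappa,C_0>0$ and $\delta\ge0$ such that the following hold for all $(x,p,m,V)$.
\begin{itemize}
\item[\bf(S1)] Either $g(m)=\ln m$, or $g(m)=m^\gamma$ with $\gamma>0$ and $\gamma(d-4)<2$.

\item[\bf(S2)] The function $h$ is smooth in $(x,p)$, and is continuous in $(m,V)$ under uniform convergence. It stays bounded, together with its first and second derivatives in $(x,p)$, when $|p|$, $\|\ln m\|_\infty$ and $\|V\|_\infty$ stay bounded.

\item[\bf(S3)] With $S=C_0+\delta E$,
\[
|p|^2\le a_1h+S,\qquad |D_ph|^2\le a_2h+S,\qquad a_3h\le p\cdot D_ph-h+S .
\]
Moreover $\delta\Lambda<1$, where $\Lambda=1+\frac{a_2}{a_3}\big(1+\frac1{a_1}\big)$.

\item[\bf(S4)] $D^2_{pp}h\ge\kappa I$ and $|D^2_{xx}h|+|D^2_{xp}h|^2\le C_0(1+|h|+E)$.
\end{itemize}

\begin{rem}\label{compare}
The hypotheses of \cite[Theorem 7.1]{GPV} imply (S1)--(S4). The labels (A$n$), (B$n$) and (H$n$) below are those of that paper.

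Condition (S1) is clear, and (S2) is the part of (A4) and (B1) that we need. We read the local uniformity in (A4) as uniformity on bounded sets, and the continuity in (B1) as joint continuity. This is how they are used, in both cases A and B, in the proofs of \cite[Theorems 6.14 and 7.1]{GPV}.

In case A the growth conditions involve a function $H_0$ with $|h-H_0|\le C$, by (A1). Replacing $H_0$ by $h$ changes only additive constants. It turns (A3), (A6), (A5) into the three inequalities of (S3), and (A8)--(A10) into (S4). Hypothesis (A7) asks that $\delta$ be small enough for $\delta E$ to be absorbed in the energy estimate. The condition $\delta\Lambda<1$ makes this explicit.

In case B, (H1) says that $h=\frac12\alpha(x)|p|^2+G$ with $\alpha\ge\alpha_0>0$, and that $|G(x,0,m,V)|$ and $|D_pG|^2$ are at most $R=C+\epsilon E$. Hence $|G|\le R+\sqrt R\,|p|$, and Young's inequality gives
\[
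h\ge\tfrac14\alpha|p|^2-C'R,\qquad |D_ph|^2\le2\alpha^2|p|^2+2R,\qquad p\cdot D_ph-\tfrac32h\ge-C'R .
\]
So the inequalities of (S3) hold with $\delta$ a constant multiple of $\epsilon$, and the condition $\epsilon\le\epsilon_0$ of \cite{GPV} is the smallness of this $\delta$. Then (H2) gives (S4).

We do not use (A11), (B2)--(B5), or the differentiability required in (B1).
\end{rem}

\section{Elementary estimates}\label{elem}

For the fixed point argument we need estimates for the systems
\begin{equation}\label{mainl}
\begin{cases}
\Delta u+\lambda H(x,Du,m,V)=\lambda\Hh\\
\Delta m-\div(Vm)=0\\
V=\lambda D_pH(x,Du,m,V),
\end{cases}
\qquad 0<\lambda\le1 .
\end{equation}
By a solution we mean a smooth one with $m>0$, $\int m=1$ and $\int u=0$. Constants $C$ may depend on $d$ and $H$, but not on $\lambda$ or on the solution. Given a solution, we write $h(x,p)$ for $h(x,p,m,V)$. Inside integrals, $h$ and its derivatives are evaluated at $(x,Du(x))$.

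The estimates of this section are the usual first and second order estimates for mean field games; see \cite{LL07}, \cite{GPS} and \cite[Section 3]{GPV}.

\begin{pro}\label{energy}
Assume (S1)--(S4). Every solution of \eqref{mainl} satisfies
\[
E+\int|Du|^2m+\int(m-1)g(m)\le C .
\]
\end{pro}

\begin{proof}
The last two equations give $\int m\Delta u=-\lambda\int m\,Du\cdot D_ph$. Multiplying the first equation by $(m-1)/\lambda$ and integrating, we therefore get
\[
\int(Du\cdot D_ph-h)\,m+\int h+\int(m-1)g(m)=0 .
\]
By (S3), the first integral is at least $a_3\int hm-S$, and $h\ge-S/a_1$. Thus
\begin{equation}\label{en}
a_3\int hm+\int(m-1)g(m)\le\Big(1+\frac1{a_1}\Big)S .
\end{equation}
Here $\int(m-1)g(m)=\int(m-1)(g(m)-g(1))\ge0$. Hence
\[
E\le\int|D_ph|^2m\le a_2\int hm+S\le\Lambda(C_0+\delta E).
\]
Since $\delta\Lambda<1$, both $E$ and $S$ are bounded. The other two bounds follow from \eqref{en} and $|p|^2\le a_1h+S$.
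\end{proof}

\begin{cor}\label{growth}
Assume (S1)--(S4). There is a constant $A\ge1$ such that, for every solution of \eqref{mainl} and all $(x,p)$,
\begin{equation}\label{gr}
\begin{gathered}
h\ge A^{-1}|p|^2-A,\qquad |D_ph|+|D^2_{xp}h|\le A(1+|p|),\\
|h|+|D_xh|+|D^2_{xx}h|\le A(1+|p|^2).
\end{gathered}
\end{equation}
\end{cor}

\begin{proof}
Since $E\le C$, (S3) gives the lower bound on $h$, and also
\[
(1+a_3)h\le\frac1{a_2}|D_ph|^2+\frac{a_2}4|p|^2+C\le h+\frac{a_2}4|p|^2+C .
\]
So $|h|\le C(1+|p|^2)$, and (S3), (S4) give the bounds on $D_ph$, $D^2_{xp}h$ and $D^2_{xx}h$. The last of these controls $D_xh$, because $h(\cdot,p)$ has a critical point on $\Tt^d$.
\end{proof}

\begin{pro}\label{second}
Assume (S1)--(S4) with $g(m)=m^\gamma$. There is $s>\max\{1,\gamma d/2\}$ such that every solution of \eqref{mainl} satisfies $\|m\|_s\le C$.
\end{pro}

\begin{proof}
Since $m^{\gamma+1}\le2(m-1)m^\gamma+C$, Proposition \ref{energy} bounds $\int m^{\gamma+1}$. If $d\le2$, take $s=\gamma+1$.

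Let $d\ge3$. Taking the Laplacian of the first equation gives $(\Delta+V\cdot D)\Delta u+\lambda Q=\lambda\Delta(g(m))$, where, summing over repeated indices,
\[
Q=h_{p_jp_k}u_{x_ix_j}u_{x_ix_k}+2h_{x_ip_j}u_{x_ix_j}+h_{x_ix_i}.
\]
The first term is at least $\kappa|D^2u|^2$, so $Q\ge-C(1+|Du|^2)$ by \eqref{gr} and Young's inequality. Integrate against $m$. The term $(\Delta+V\cdot D)\Delta u$ drops out by the second equation, and
\[
\gamma\int m^{\gamma-1}|Dm|^2=-\int Qm\le C\int(1+|Du|^2)m\le C .
\]
Thus $m^{(\gamma+1)/2}$ is bounded in $H^1(\Tt^d)$. Sobolev's inequality bounds $\|m\|_s$ for $s=(\gamma+1)\frac d{d-2}$, and $s>\gamma d/2$ is equivalent to $\gamma(d-4)<2$.
\end{proof}

\section{Uniform bounds by Harnack's inequality}\label{harn}

We regard functions on $\Tt^d$ as periodic functions on $\Rr^d$, and use Harnack's inequality in the following form \cite[Theorems 8.17 and 8.18]{GT}. Let $r>0$, and let $z\ge0$ be a weak solution in $H^1_{\rm loc}(\Rr^d)$ of
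\[
\Delta z-\div(az)+b\cdot Dz=\div F+\varphi,
\]
where $a,b,F,\varphi$ are bounded and $|a|,|b|\le1/r$. Then on every ball $B$ of radius $r$,
\begin{equation}\label{harnack}
\sup_Bz\le C_d\Big(\inf_Bz+r\|F\|_\infty+r^2\|\varphi\|_\infty\Big),
\end{equation}
with $C_d$ depending only on $d$. The dependence on $r$ follows by scaling from the case $r=1$.

\begin{pro}\label{dens}
Let $V$ be a bounded vector field, and let $m\in H^1(\Tt^d)$ be a continuous probability density with $\Delta m=\div(Vm)$. Set $N=1+\|V\|_\infty$. Then $m>0$ and, for all $s\ge1$,
\[
\|\ln m\|_\infty\le CN,\qquad \|m\|_\infty\le CN^{d/s}\|m\|_s,
\]
where $C$ depends only on $d$.
\end{pro}

\begin{proof}
By \eqref{harnack} with $a=V$ and $r=1/N$, we have $m(x)\le C_d\,m(y)$ whenever $|x-y|\le1/N$. The density equals $1$ at some point, and every other point of $\Tt^d$ can be reached from there in at most $dN$ steps of length at most $1/N$. This gives positivity and the first bound. For the second, integrate $m^s\ge C_d^{-s}\|m\|_\infty^s$ over the ball of radius $1/(2N)$ around a maximum point of $m$.
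\end{proof}

Gradient bounds in terms of the size of the right-hand side are classical, and are usually proved by the integral Bernstein method \cite{L85,LL89}. We apply Harnack's inequality to a derivative of the solution instead. This idea goes back to Moser's theorem on entire minimal graphs of bounded slope \cite{M}.

\begin{pro}\label{grad}
Let $h(x,p)$ be any smooth function satisfying \eqref{gr}. If $w\in C^\infty(\Tt^d)$ and $\Delta w+h(x,Dw)=f$, then
\[
\|Dw\|_\infty^2\le C(1+\|f\|_\infty),
\]
where $C$ depends only on $d$ and $A$.
\end{pro}

\begin{proof}
Set $K=\|Dw\|_\infty$ and $M=\|f\|_\infty$. We may assume $K\ge1$. Choose a point $x_0$ and a unit vector $e$ with $Dw(x_0)=Ke$. The function $z=K-e\cdot Dw$ is nonnegative and vanishes at $x_0$. Differentiating the equation in the direction $e$ gives
\[
\Delta z+D_ph\cdot Dz=-\div(fe)+e\cdot D_xh ,
\]
where $|D_ph|\le2AK$ and $|D_xh|\le2AK^2$. Let $B$ be the ball with center $x_0$ and radius $r=1/(2AK)$. By \eqref{harnack}, $z\le C(M/K+1)$ in $B$. Since
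\[
|Dw-Ke|^2=|Dw|^2-K^2+2Kz\le2Kz,
\]
the number $\eta=\sup_B|Dw-Ke|$ satisfies $\eta^2\le C(M+K)$.

Now average the equation for $w$ over $B$. Because $\Delta w=\div(Dw-Ke)$, the divergence theorem bounds the average of $\Delta w$ in absolute value by $d\eta/r=2dAK\eta$. Also $|Dw|^2\ge\frac12K^2-\eta^2$ in $B$. Therefore
\[
\frac1A\Big(\frac{K^2}2-\eta^2\Big)-A\le\frac1{|B|}\int_Bh(x,Dw)\,dx\le M+2dAK\eta .
\]
By Young's inequality, $K^2\le C(1+M+\eta^2)\le C(1+M+K)$. Hence $K^2\le C(1+M)$.
\end{proof}

From now on we also use the standard estimates for Poisson's equation \cite[Chapters 4, 6 and 9]{GT}. On functions of mean zero on $\Tt^d$, the operator $\Delta^{-1}$ is bounded from $L^q$ to $W^{2,q}$ for $1<q<\infty$, and from $C^{k,1/2}$ to $C^{k+2,1/2}$ for $k\ge0$. Consequently $\Delta^{-1}\div$ gains one derivative in either scale.

\begin{teo}\label{apriori}
Assume (S1)--(S4). Every solution of \eqref{mainl} satisfies $\|u\|_{C^1}+\|V\|_\infty\le C$.
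\end{teo}

\begin{proof}
Let $N=1+\|V\|_\infty$. By Propositions \ref{dens} and \ref{second},
\[
\|g(m)\|_\infty\le CN^\theta,
\]
with $\theta=1$ if $g(m)=\ln m$, and $\theta=\gamma d/s<2$ if $g(m)=m^\gamma$. Evaluating the first equation at a maximum and at a minimum of $u$ gives $|\Hh|\le A+\|g(m)\|_\infty$.

The function $w=\lambda u$ solves
\[
\Delta w+h_\lambda(x,Dw)=\lambda^2\big(g(m)+\Hh\big),\qquad h_\lambda(x,p)=\lambda^2h(x,p/\lambda),
\]
and $V=D_ph_\lambda(x,Dw)$. Since $\lambda\le1$, $h_\lambda$ satisfies \eqref{gr} with the same $A$. Proposition \ref{grad} now yields
\[
N^2\le C(1+\|Dw\|_\infty^2)\le C(1+\|g(m)\|_\infty)\le CN^\theta .
\]
As $\theta<2$, the quantities $\|V\|_\infty$, $\|g(m)\|_\infty$, $|\Hh|$ and $\lambda\|Du\|_\infty$ are bounded.

It remains to remove the factor $\lambda$ from the last bound. Integrating the first equation gives $\int h=\Hh+\int g(m)$, so $\|Du\|_2\le C$. The same equation gives $|\Delta u|\le C+C\lambda|Du|^2\le C(1+|Du|)$. With $q=d+2$ we obtain
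\[
\|Du\|_\infty\le C\|\Delta u\|_q\le C\big(1+\|Du\|_\infty^{1-2/q}\|Du\|_2^{2/q}\big),
\]
so $\|Du\|_\infty\le C$. Since $\int u=0$, this bounds $u$ in $C^1$.
\end{proof}

\section{Existence by a fixed point argument}\label{exist}

We first recall a standard fact about the second equation, with its proof.

\begin{pro}\label{inv}
For each $V\in C(\Tt^d,\Rr^d)$ there is a unique $m_V\in H^1(\Tt^d)$ with $\Delta m_V=\div(Vm_V)$ and $\int m_V=1$. It is continuous and positive, and $V\mapsto m_V$ is continuous for the uniform norms.
\end{pro}

\begin{proof}
The operator $L=\Delta+V\cdot D\colon H^1\to H^{-1}$ is a compact perturbation of $\Delta-1$, so it is Fredholm of index zero. By the strong maximum principle \cite[Theorem 8.19]{GT}, every $z\in H^1(\Tt^d)$ with $Lz\ge0$ is constant. So $\ker L$ has dimension one, and the solutions of the adjoint equation $\Delta m=\div(Vm)$ are the multiples of a single $m\neq0$. The estimate $\|Dm\|_q\le C_q\|Vm\|_q$ and Sobolev's embedding, used repeatedly, show that $m$ is continuous.

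If $m$ changed sign, there would be a bounded $\varphi>0$ with $\int\varphi m=0$. Then $Lz=\varphi$ would have a solution, which would have to be constant, a contradiction. So $m$ can be normalized to a probability density, and it is positive by Proposition \ref{dens}.

If $V_n\to V$ uniformly, then $m_{V_n}$ is bounded in $L^\infty$ by Proposition \ref{dens}, and hence in every $W^{1,q}$. The sequence is therefore precompact in $C(\Tt^d)$, and by uniqueness its only limit point is $m_V$.
\end{proof}

The Leray--Schauder theorem \cite[Theorem 11.6]{GT} states the following. Let $X$ be a Banach space, and let $T\colon X\times[0,1]\to X$ be continuous and map bounded sets to precompact sets. If $T(\cdot,0)=0$ and the fixed points of $T(\cdot,\lambda)$ are bounded uniformly in $\lambda$, then $T(\cdot,1)$ has a fixed point.

\begin{teo}\label{maint}
Assume (S1)--(S4). Then \eqref{main} has a solution $(u,m,V,\Hh)$ with $u$, $m$, $V$ of class $C^\infty$, $m>0$, $\int m=1$ and $\int u=0$. In particular, this holds in both cases of \cite[Theorem 7.1]{GPV}.
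\end{teo}

\begin{proof}
Let $X=C^1(\Tt^d)\times C(\Tt^d,\Rr^d)$. Given $(u,V)\in X$ and $\lambda\in[0,1]$, put $m=m_V$ and $\Hh=\int H(x,Du,m,V)$. Define $T(u,V,\lambda)=(w,W)$ by
\[
\Delta w=\lambda\big(\Hh-H(x,Du,m,V)\big),\qquad\int w=0,\qquad W=\lambda D_pH(x,Dw,m,V).
\]
Clearly $T(u,V,0)=0$.

\begin{clm}
$T$ is compact and continuous.
\end{clm}
On a bounded subset of $X$, $\|\ln m\|_\infty$ is bounded by Proposition \ref{dens}, so $\Delta w$ is uniformly bounded by (S2). Thus $w$ is bounded in $C^{1,1/2}$ and, by (S2) again, $W$ is bounded in $C^{0,1/2}$. This gives compactness.

Let $(u_n,V_n,\lambda_n)\to(u,V,\lambda)$. By Proposition \ref{inv}, $m_{V_n}\to m_V$ and $g(m_{V_n})\to g(m_V)$ uniformly. By (S2), the functions $h(\cdot,\cdot,m_{V_n},V_n)$ converge pointwise to $h(\cdot,\cdot,m_V,V)$ and are locally bounded in $C^2$, so they converge locally in $C^1$. Hence $\Delta w_n\to\Delta w$ uniformly, $w_n\to w$ in $C^1$, and $W_n\to W$ uniformly.

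\begin{clm}
For $\lambda>0$, every fixed point of $T(\cdot,\lambda)$ gives a smooth solution of \eqref{mainl}.
\end{clm}
A fixed point solves \eqref{mainl} weakly, with $u\in C^{1,1/2}$ and $0<m\in C^{0,1/2}$. Suppose $u\in C^{k+1,1/2}$ and $m\in C^{k,1/2}$. Since $h$ is smooth in $(x,p)$, the first and third equations show that $\Delta u$ and $Vm$ belong to $C^{k,1/2}$. Hence $u\in C^{k+2,1/2}$ and $m=1+\Delta^{-1}\div(Vm)\in C^{k+1,1/2}$. By induction, $u$, $m$ and $V$ are smooth.

\medskip
By Step 2 and Theorem \ref{apriori}, the fixed points are bounded in $X$ uniformly in $\lambda$. So $T(\cdot,1)$ has a fixed point, which is a smooth solution of \eqref{main}. The last assertion follows from Remark \ref{compare}.
\end{proof}

\begin{rem}
If the continuity in (B1) of \cite{GPV} is granted only for densities in $H^k$ with $k$ large, use $X=C^{k+1}\times C^k$ instead. Then $m_V\in W^{k+1,q}$ for all finite $q$. The bounds on higher derivatives in (A4) give Step 1 with $k$ more derivatives, and make the induction in Step 2 uniform over all fixed points.
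\end{rem}

\section{An example}\label{exmpl}

Let $\sigma(x)$ be a smooth field of symmetric positive definite matrices, and let $\psi\in C^\infty(\Tt^d)$. Let $\Phi\colon\Rr^d\to\Rr^d$ be continuous with $|\Phi(y)|\le1+|y|$. With $g$ as in (S1), consider
\[
H(x,p,m,V)=\frac12\,\sigma(x)p\cdot p+\varepsilon\,p\cdot\Phi\Big(\int Vm\Big)+(\psi*m)(x)-g(m(x)).
\]
Since $|\int Vm|^2\le E$, the computation for case B in Remark \ref{compare} gives the inequalities of (S3) with $\delta=C\varepsilon^2$. Conditions (S2) and (S4) are then immediate. Theorem \ref{maint} therefore provides a smooth solution when $|\varepsilon|$ is small.

The choice $\sigma=I$, $\Phi(y)=-y$, $\psi=0$ is the model problem of \cite{GPV}. The hypotheses of that paper fail if $\sigma$ is neither constant nor scalar, or if $\varepsilon\ne0$ and $\Phi$ is not differentiable.

\end{document}
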